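\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Sharp normal approximation for spatial averages of the\\
parabolic Anderson model with delta initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson model on $\R$ with space-time white noise
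and initial condition $\delta_0$, and let $\bm p_t$ be the heat kernel.
Chen, Khoshnevisan, Nualart and Pu showed that the standardized average of
$u(t,\cdot)/\bm p_t$ over $[0,N]$ is within $c(t)\sqrt{\log N/N}$ of the normal
law in total variation. We prove an Edgeworth expansion of every order for its
density, and deduce that the distance is asymptotic to
$\frac{1+4\e^{-3/2}}{2\sqrt\pi}\sqrt{t\log N/N}$.
When $t$ may depend on $N$, we show that the distance tends to zero if and only if
$(\log N-\frac23t)/\sqrt t\to+\infty$, and we find the limit in the critical window.
We also settle an open problem of those authors. The functional central limit
theorem fails in total variation, and it holds along $n$ equally spaced times
if and only if $\sqrt n\log n=o(\log N)$.
\end{abstract}

\section{Introduction}

Let $\eta$ be a space-time white noise on $\R_+\times\R$, and let $u$ be the mild
solution of the \emph{parabolic Anderson model}
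\begin{equation}\label{PAM}
\partial_tu=\tfrac12\partial_x^2u+u\eta,\qquad u(0)=\delta_0 .
\end{equation}
Put $\bm p_t(x):=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. The ratio
$U(t,x):=u(t,x)/\bm p_t(x)$ is stationary in $x$ \cite{ACQ} and satisfies
\begin{equation}\label{E:U}
U(t,x)=1+\int_{(0,t)\times\R}\bm p_{s(t-s)/t}\Big(y-\frac stx\Big)U(s,y)\,\eta(\d s\,\d y).
\end{equation}
This paper concerns the spatial average and its standardization,
\[
\cS_{N,t}:=\frac1N\int_0^N[U(t,x)-1]\,\d x,\qquad
\sigma_{N,t}^2:=\Var(\cS_{N,t}),\qquad F_{N,t}:=\frac{\cS_{N,t}}{\sigma_{N,t}},
\]
with $\cS_{N,0}:=0$. Let $Z$ be a standard normal variable, with density $\varphi$ and
distribution function $\Phi$, and let $B$ be a standard Brownian motion.
Chen, Khoshnevisan, Nualart and Pu \cite{CKNP} proved that, for fixed $t>0$ and large $N$,
\begin{equation}\label{old}
\TV(F_{N,t},Z)\le c(t)\sqrt{\log N/N}.
\end{equation}
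They also proved that $X_N(t):=\sqrt{N/\log N}\,\cS_{N,t}$ converges weakly in $C[0,T]$ to
$\sqrt2B$, and asked whether this convergence holds in total variation.
Our three theorems replace \eqref{old} by an asymptotic equality, find the exact
range of $(N,t)$ in which $F_{N,t}$ is asymptotically standard normal, and answer that question.

Let $\kappa_n$ be the $n$th cumulant of $F_{N,t}$. For an integer $J\ge0$, expand
\[
\e^{-\xi^2/2}\exp\Big(\sum_{j\ge1}\tau^j\,\frac{\kappa_{j+2}(i\xi)^{j+2}}{(j+2)!}\Big)
\]
as a formal power series in $\tau$, discard the powers above $\tau^J$, and set $\tau=1$.
The result is the Fourier transform of the \emph{Edgeworth approximation} $q_J$. Thus
$q_0=\varphi$ and $q_1(x)=\varphi(x)[1+\frac{\kappa_3}6(x^3-3x)]$.

\begin{theorem}\label{th:Edge}
Fix $T>0$, and write $\sigma:=\sigma_{N,t}$ and $\ell:=\log(N^2/t)$.
The following hold uniformly for $0<t\le T$ and $N\ge2\sqrt t$.
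\begin{itemize}
\item[\rm(i)] $\sigma^2=(t/N)(\ell+O(1))$, $\kappa_3=3\sigma(1+O(1/\ell))$, and
$\kappa_n=O(\sigma^{n-2})$ for each $n\ge3$.
\item[\rm(ii)] $F_{N,t}$ has a smooth density $f_{N,t}$, and for all integers $J,a,b\ge0$,
\[
\sup_{x\in\R}\,(1+|x|)^a\big|f_{N,t}^{(b)}(x)-q_J^{(b)}(x)\big|\le C_{T,J,a,b}\,\sigma^{J+1}.
\]
\item[\rm(iii)] $\displaystyle\TV(F_{N,t},Z)=\frac{1+4\e^{-3/2}}{2\sqrt{2\pi}}\,\sigma\,\big(1+O(1/\ell)\big)$.
\end{itemize}
\end{theorem}

In particular, for fixed $t>0$ and $N\to\infty$,
\begin{equation}\label{sharp}
\TV(F_{N,t},Z)\sim\frac{1+4\e^{-3/2}}{2\sqrt\pi}\sqrt{\frac{t\log N}N},\qquad
\|f_{N,t}-\varphi\|_\infty\sim\frac{\|\varphi'''\|_\infty}{\sqrt2}\sqrt{\frac{t\log N}N}.
\end{equation}
The next theorem puts no restriction on $t$.

\begin{theorem}\label{th:range}
Let $N\to\infty$, let $t=t(N)>0$ be arbitrary, and define
\[
a_N:=\frac{\log N-\frac23t}{\sqrt t}.
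\]
Then $\TV(F_{N,t},Z)\to0$ if and only if $a_N\to+\infty$. If $a_N\to a\in\R$, then
$F_{N,t}$ converges in total variation to the normal law ${\rm N}(0,\Phi(a/\sqrt2))$.
If $a_N\to-\infty$, then $F_{N,t}\to0$ in $L^1(\Omega)$.
\end{theorem}

The answer to the question of \cite{CKNP} is negative. We also determine how many times one must
observe $X_N$ in order to tell it from Brownian motion.

\begin{theorem}\label{th:path}
Fix $T>0$.
\begin{itemize}
\item[\rm(i)] For every $N\ge\e$, the laws of $X_N$ and $\sqrt2B$ on $C[0,T]$ are mutually singular.
\item[\rm(ii)] Let $n=n(N)\ge1$ be integers such that $\sqrt n\log n/\log N\to\lambda\in[0,\infty]$
as $N\to\infty$. Then
\[
\TV\Big(\big(X_N(jT/n)\big)_{j=1}^n\,,\ \big(\sqrt2B_{jT/n}\big)_{j=1}^n\Big)
\longrightarrow2\Phi\big(\lambda/\sqrt8\big)-1 .
\]
\item[\rm(iii)] For every $T_0\in(0,T)$, the total variation distance between the laws of $X_N$ and
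$\sqrt2B$ on $C[T_0,T]$ tends to $1$ as $N\to\infty$.
\end{itemize}
\end{theorem}

We next relate these results to the literature. Bounds such as \eqref{old} originate with
Huang, Nualart and Viitasaari \cite{HNV}, who used the Malliavin--Stein method \cite{NP}.
The bound \eqref{old} was extended to colored noise in \cite{KhNP}, and limit theorems for averages of
$\log U$ were proved in \cite{GP,BCW}. We know of no earlier lower bound that matches \eqref{old}.
For densities, Kuzgun and Nualart \cite{KN} obtained
$\|f_{N,t}-\varphi\|_\infty=O((\log N)^\gamma/\sqrt N)$ for every $\gamma>19/2$.
By \eqref{sharp}, the true exponent is $1/2$. The passage from iterated Malliavin operators to
Edgeworth expansions follows the ideas of Nourdin and Peccati \cite{NP09,NP10} and of
Tudor and Yoshida \cite{TY}. What we add is a bound on those operators by sums over trees,
which loses no power of $\log N$ at any order.

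The closest predecessor of Theorem \ref{th:range} is due to Kim and Yi \cite{KY}, following work
on the lattice by Cranston and Molchanov \cite{CM}. They treat the flat initial condition, with
$N=\e^{\lambda t}$. For the parabolic Anderson model their results give convergence in law to $Z$ for
$\lambda>2/3$, convergence to zero for $\lambda<2/3$, and convergence in total variation for
$\lambda>514$. So the constant $2/3$ is already known for flat data. The new points are the
delta initial condition, total variation throughout the range, and the critical window, which
makes the condition necessary and sufficient. Gaussian limits with reduced variance at a critical point
are familiar from sums of independent random exponentials \cite{BKL,BBM}.
When $t\to\infty$ we do not determine the rate of convergence, nor the limits
that other normalizations may produce when $a_N\to-\infty$.

Section \ref{sec:pre} sets up the tools. Theorems \ref{th:Edge} and \ref{th:range} are proved in
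\S\ref{sec:Edge} and \S\ref{sec:range}. In \S\ref{sec:cov} we compute the second term of the
covariance of $\cS_{N,t}$, which leads to Theorem \ref{th:path} in \S\ref{sec:path}.
The Appendix contains three auxiliary lemmas.

Throughout, $\|\cdot\|_k$ is the norm of $L^k(\Omega)$, $\|\cdot\|_{\rm HS}$ is the
Hilbert--Schmidt norm, and $\hat f(\xi):=\int\e^{i\xi x}f(x)\,\d x$. The letters $c,C$ denote positive
constants that may change from line to line and never depend on $N$ or $t$. We write $x\asymp y$ when
$cy\le x\le Cy$. The filtration of $\eta$ is $\{\mathcal F_s\}$. For the Malliavin derivative $D$, the
divergence $\delta$ and the spaces $\mathbb D^{k,p}$ we refer to \cite{Nualart}.

\section{Preliminaries}\label{sec:pre}

\subsection{The Green's function}

For $0\le s<t$, let $\cG(t,x;s,y)$ be the value at $(t,x)$ of the solution started from $\delta_y$
at time $s$, and put $\bar\cG(t,x;s,y):=\cG(t,x;s,y)/\bm p_{t-s}(x-y)$.
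We use the following facts from \cite{AJRS}; see also \cite[\S2]{GP}. The variable
$\bar\cG(t,x;s,y)$ is positive, depends only on the noise in $(s,t)\times\R$, and has the law of
$U(t-s,0)$. The kernel $\cG$ obeys the Chapman--Kolmogorov identity. Finally,
\begin{equation}\label{mom}
\sup_{0<t\le T}\E\big[U(t,0)^k\big]<\infty\qquad\text{for all $k\in\R$ and $T>0$}.
\end{equation}
By \eqref{E:U}, \eqref{mom} and the Burkholder--Davis--Gundy (BDG) inequality,
\begin{equation}\label{near1}
\|U(t,0)-1\|_k\le C_{T,k}\,t^{1/4}\qquad\text{for $t\le T$ and $k\ge2$}.
\end{equation}
From \cite[Theorem 2.4 and (2.31)]{CD} we have, for all $t>0$,
\begin{equation}\label{m}
m(t):=\E[U(t,0)^2]=1+\theta(t),\quad\theta(t):=\sqrt{\pi t}\,\e^{t/4}\Phi\big(\sqrt{t/2}\big),
\qquad\E[U(t,0)^3]\le C\e^{Ct}.
\end{equation}
Note that $m$ is increasing and $m(t)\asymp(1+t)^{1/2}\e^{t/4}$.
The variable $u(t,x)$ lies in $\mathbb D^\infty$, and
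\begin{equation}\label{Du}
D_{s,y}u(t,x)=\cG(t,x;s,y)\,u(s,y)\,\bm1_{\{s<t\}};
\end{equation}
see \cite{KN2} and \cite[\S2]{GP}.

\subsection{Inversion of time}

We use the coordinates $z=(r,w):=(1/s,y/s)$, which turn Brownian bridges into Brownian motions.
This kind of transformation is known for the KPZ equation \cite{BLR}, and the variable $y/s$ also
appears in \cite{BCW}. Let
\[
\mu(\d z):=r^{-1}\,\d r\,\d w,\qquad\HH:=L^2(\mu).
\]
Since $\d r\,\d w=r^3\,\d s\,\d y$, multiplication by $s$ is an isometry from $L^2(\d s\,\d y)$
onto $\HH$. It sends the kernel in \eqref{E:U} to $\bm p_{r-1/t}(w-x/t)$.
We identify the two spaces by this isometry, so that $D_z=sD_{s,y}$.
For $z=(r,w)$ and $z'=(r',w')$ with $r<r'$, define
\[
V(z):=U\Big(\frac1r,\frac wr\Big),\qquad p(z,z'):=\bm p_{r'-r}(w'-w),\qquad
W(z,z'):=\bar\cG\Big(\frac1r,\frac wr;\frac1{r'},\frac{w'}{r'}\Big).
\]
Then \eqref{Du} and the Chapman--Kolmogorov identity become
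\begin{equation}\label{DV}
D_{z'}V(z)=p(z,z')W(z,z')V(z'),\qquad V(z)=\int_\R p(z,z')W(z,z')V(z')\,\d w'\qquad(r<r'),
\end{equation}
while $D_{z'}V(z)=0$ for $r'<r$.

\subsection{Malliavin derivatives of the average}

Fix $N,t>0$, abbreviate $\cS:=\cS_{N,t}$, $\sigma:=\sigma_{N,t}$, $F:=F_{N,t}$, and put
\[
r_0:=\frac1t,\qquad L:=\frac Nt,\qquad
g(r,w):=\bm1_{\{r>r_0\}}\,\frac1L\int_0^L\bm p_{r-r_0}(w-x)\,\d x .
\]
By \eqref{E:U}, $\cS=\delta(v)$ is the It\^o--Walsh integral of the adapted field $v:=gV$.
For $r_0<r_1<\dots<r_k$ define
\[
h(z_1,\dots,z_k):=g(z_1)\,p(z_1,z_2)\cdots p(z_{k-1},z_k).
\]
Extend $h$ symmetrically, let it vanish if some $r_i\le r_0$, and set $h(\varnothing):=1$.
As a function of $(w_1,\dots,w_k)$, it is the joint density at the times $r_1,\dots,r_k$ of a
Brownian motion $\beta$ whose position at time $r_0$ is uniform on $[0,L]$.
Iterating \eqref{DV} gives, for $r_0<r_1<\dots<r_k$,
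\begin{equation}\label{DS}
D^k_{z_1,\dots,z_k}\cS=h(z_1,\dots,z_k)\,Y(z_1)\,W(z_1,z_2)\cdots W(z_{k-1},z_k)\,V(z_k),
\end{equation}
where
\[
Y(z):=\frac1{Lg(z)}\int_0^L\bm p_{r-r_0}(w-x)\,W((r_0,x),z)\,\d x .
\]
The random factors in \eqref{DS} are independent, because they depend on disjoint time intervals.
Also, $Y(z)$ is an average of variables with the law of $U(t-1/r,0)$. Hence $\E Y(z)=1$ and, by Jensen's inequality,
\begin{equation}\label{Y}
\E[Y(z)^k]\le\E[U(t-1/r,0)^k]\qquad\text{for $k\ge1$ and for $k<0$}.
\end{equation}

Define
\[
\Psi_b(x):=\int_0^x\!\!\int_0^x\bm p_b(y-y')\,\d y\,\d y'=\E\big(x-\sqrt b\,|Z|\big)_+,\qquad
\omega(r):=\int_\R g(r,w)^2\,\d w=\frac{\Psi_{2(r-r_0)}(L)}{L^2}.
\]
Then, for $r>r_0$,
\begin{equation}\label{omega}
1-\frac{2\sqrt r}L\le L\omega(r)\le1,\qquad\text{and}\qquad L\omega(r)\ge c\quad\text{if $r-r_0\le2L^2$}.
\end{equation}
The It\^o--Walsh isometry gives
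\begin{equation}\label{sigma}
\sigma^2=\int_{r_0}^\infty m(1/r)\,\omega(r)\,\frac{\d r}r=\int_0^tm(s)\,\omega(1/s)\,\frac{\d s}s .
\end{equation}
The small parameter in all of our estimates is
\[
\eps:=\int_{r_0}^\infty\sup_wg(r,w)\,\frac{\d r}r .
\]

\begin{lemma}\label{lem:basic}
For all $N,t>0$ we have $\eps\le CL^{-1}\log(\e+N^2/t)$ and
\begin{equation}\label{contract}
\int g(z)\,h(z,z_1,\dots,z_k)\,\mu(\d z)\le\eps\,h(z_1,\dots,z_k)\qquad(k\ge0).
\end{equation}
Uniformly for $t\le T$ and $N\ge2\sqrt t$, we have $\sigma^2=(\ell+O(1))/L$ and
$\|g\|_\HH^2\asymp\sigma^2\asymp\eps\asymp\ell/L$.
\end{lemma}

\begin{proof}
We have $g\le L^{-1}\wedge(2\pi(r-r_0))^{-1/2}$, and $L^2/r_0=N^2/t$. If $L^2<2r_0$, the second bound gives
$\eps\le Cr_0^{-1/2}\le C/L$. If $L^2\ge2r_0$, then
\begin{equation}\label{tail}
\int_{L^2}^\infty\sup_wg(r,w)\,\frac{\d r}r\le\frac CL,
\end{equation}
so that $\eps\le(\ell+C)/L$. To prove \eqref{contract}, bound $g(z)$ by $\sup_wg(r,w)$ and
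integrate out $w$, which gives a marginal of the joint density $h$. Then integrate in $r$.

Now let $t\le T$ and $N\ge2\sqrt t$, so that $\ell>1$. By \eqref{omega} and \eqref{tail},
$\|g\|_\HH^2=(\ell+O(1))/L$ and $\|g\|^2_\HH\ge c\ell/L$. By \eqref{sigma},
$0\le\sigma^2-\|g\|_\HH^2\le L^{-1}\int_0^T\theta(s)s^{-1}\,\d s\le C/L$.
\end{proof}

\section{Proof of Theorem \ref{th:Edge}}\label{sec:Edge}

In this section $t\le T$ and $N\ge2\sqrt t$. Constants may depend on $T$ and on the orders
of the derivatives, moments and expansions involved. By Lemma \ref{lem:basic},
$\sigma^2\asymp\sqrt t\,\ell\e^{-\ell/2}$, so $\sigma\le C/\ell\le C$.
By \eqref{mom}, \eqref{DS} and \eqref{Y},
\begin{equation}\label{DSbound}
\|D^k_{z_1,\dots,z_k}\cS\|_p\le C\,h(z_1,\dots,z_k)\qquad(k\ge1,\ p\ge2).
\end{equation}

Let $\phi(\xi):=\E\,\e^{i\xi F}$. We first show that $\phi$ decays rapidly, uniformly in $N$ and $t$.

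\begin{lemma}\label{lem:Schwartz}
The functions $\phi$ form a bounded subset of the Schwartz space.
\end{lemma}

\begin{proof}
For $r>r_0$ we have $\int_{r'>r}p(z,z')^2\mu(\d z')=\frac12\sqrt{\pi/r}\le\frac12\sqrt{\pi T}$.
Hence $\|h\|^2_{\HH^{\otimes k}}\le C\|g\|_\HH^2\le C\sigma^2$. By \eqref{DSbound} and the Minkowski and BDG
inequalities, $F$ is bounded in every $\mathbb D^{k,p}$.

Next, $\|D\cS\|_\HH^2=\int g^2Y^2V^2\,\d\mu$. Jensen's inequality for the probability
measure $g^2\,\d\mu/\|g\|_\HH^2$, with \eqref{mom} and \eqref{Y}, gives
\[
\E\|D\cS\|_\HH^{-2p}\le\|g\|_\HH^{-2p}\sup_{z:\,r>r_0}\E[Y(z)^{-2p}]\,\E[V(z)^{-2p}]\le C\sigma^{-2p}.
\]
So $\|DF\|_\HH^{-1}$ is bounded in every $L^p(\Omega)$. Integrating by parts $k$ times
\cite[Proposition 2.1.4]{Nualart} now yields $|\xi|^k\,|\E[F^j\e^{i\xi F}]|\le C$ for all $j,k\ge0$.
\end{proof}

Let $\mathscr L^{-1}$ be the pseudo-inverse of the generator of the Ornstein--Uhlenbeck semigroup
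$\{P_\tau\}$, and define
\[
\Gamma_1:=\cS,\qquad\Gamma_{n+1}:=\langle D\cS,-D\mathscr L^{-1}\Gamma_n\rangle_\HH .
\]
These variables lie in $\mathbb D^\infty$. By \cite{NP10} (see also \cite[Chapter 8]{NP}),
\begin{equation}\label{Gamma}
\E\Gamma_n=\frac{\sigma^n\kappa_n}{(n-1)!},\qquad
\E[\psi(\cS)\Gamma_n]=\E\psi(\cS)\,\E\Gamma_n+\E[\psi'(\cS)\Gamma_{n+1}]
\end{equation}
for $n\ge1$ and every smooth $\psi$ with bounded derivative. Our main estimate is the following.

\begin{proposition}\label{pr:tree}
For all $n\ge2$ and $p\ge2$, we have $\|\Gamma_n\|_p\le C\eps^{n-1}$.
\end{proposition}

\begin{proof}
Given a tree $\mathsf T$ on $\{1,\dots,n\}$ and a map $\iota:\{1,\dots,k\}\to\{1,\dots,n\}$,
attach a variable $z_e$ to each edge $e$ and put
\[
H_{\mathsf T,\iota}(z_1,\dots,z_k):=\int\prod_{i=1}^n
h\big((z_e)_{e\ni i},\,(z_j)_{\iota(j)=i}\big)\prod_e\mu(\d z_e).
\]
Let $H_{n,k}$ be the sum of $H_{\mathsf T,\iota}$ over all pairs $(\mathsf T,\iota)$, and write
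$\bm z=(z_1,\dots,z_k)$. We claim that, for every $p\ge2$ and almost every $\bm z$,
\begin{equation}\label{claim}
\|D^k_{\bm z}\Gamma_n\|_p\le C\,H_{n,k}(\bm z)\qquad\text{whenever $n\ge1$, $k\ge0$ and $(n,k)\ne(1,0)$}.
\end{equation}
For $n=1$ this is \eqref{DSbound}. Suppose that it holds for some $n$. We have
$-D^k\mathscr L^{-1}\Gamma_n=\int_0^\infty\e^{-k\tau}P_\tau D^k\Gamma_n\,\d\tau$ for $k\ge1$,
and $P_\tau$ is a contraction on $L^p(\Omega)$. So $D^k_{\bm z}\mathscr L^{-1}\Gamma_n$ also obeys
\eqref{claim} for $k\ge1$. The Leibniz rule and the Minkowski and H\"older inequalities give
\[
\|D^k_{\bm z}\Gamma_{n+1}\|_p\le C\sum_{I\subset\{1,\dots,k\}}
\int h(z,\bm z_I)\,H_{n,k-|I|+1}(z,\bm z_{I^c})\,\mu(\d z).
\]
Expand $H_{n,k-|I|+1}$ into its terms. Each resulting integral is a term of $H_{n+1,k}(\bm z)$:
the new vertex $n+1$ carries $\bm z_I$ and is joined to the vertex that carried $z$. This proves \eqref{claim}.

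Now take $k=0$. A leaf with edge $e$ contributes the factor $h(z_e)=g(z_e)$, and $z_e$ occurs in
exactly one other factor. By \eqref{contract}, integrating in $z_e$ deletes the leaf at the cost of a
factor $\eps$. After $n-1$ deletions only $h(\varnothing)=1$ remains. Hence $H_{n,0}\le n^{n-2}\eps^{n-1}$.
\end{proof}

The leading constant comes from the third moment.

\begin{lemma}\label{lem:third}
$\E[\cS^3]=3\sigma^4(1+O(1/\ell))$.
\end{lemma}

\begin{proof}
The martingale $s\mapsto\E[\cS\mid\mathcal F_s]$ has total quadratic variation
$Q:=\int g^2V^2\,\d\mu$. By It\^o's formula, duality and \eqref{DV},
\[
\E[\cS^3]=3\E[\cS Q]=3\E\langle v,DQ\rangle_\HH
=6\iint_{r<r'}g(z)^2p(z,z')g(z')\,\E\big[V(z)W(z,z')V(z')^2\big]\,\mu(\d z)\,\mu(\d z').
\]
By \eqref{near1}, the last expectation is $1+O(r^{-1/4})$. By \eqref{contract} and \eqref{omega}, replacing it by $1$ changes
the integral by at most $C\eps\int_{r_0}^\infty\omega(r)r^{-5/4}\,\d r\le C\eps/L$. What remains is
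\[
6\iint_{r_0<r<r'}I(r,r')\,\frac{\d r}r\,\frac{\d r'}{r'},\qquad
I(r,r'):=\E\big[g(r,\beta_r)\,g(r',\beta_{r'})\big].
\]
By \eqref{tail}, the region $r'>L^2$ contributes $O(\eps/L)$. Since $0\le Lg\le1$ and
$\E g(r,\beta_r)=\omega(r)$, \eqref{omega} gives $0\le1-L^2I(r,r')\le4\sqrt{r'}/L$.
So the region $r'\le L^2$ contributes $6L^{-2}(\ell^2/2+O(\ell))$.
Altogether $\E[\cS^3]=3L^{-2}(\ell^2+O(\ell))$, and Lemma \ref{lem:basic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Edge}]
Part (i) follows from Lemmas \ref{lem:basic} and \ref{lem:third}, Proposition \ref{pr:tree} and
\eqref{Gamma}. It shows that the functions $\hat q_J$ are bounded in the Schwartz space.

For (ii), we first prove that for every $J\ge0$,
\begin{equation}\label{sup}
\|\phi-\hat q_J\|_\infty\le C\sigma^{J+1}.
\end{equation}
We may assume that $\sigma\le1$. If $|\xi|>\sigma^{-1/3}$, both $\phi(\xi)$ and $\hat q_J(\xi)$ are
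$O(\sigma^{J+1})$, by Lemma \ref{lem:Schwartz} and (i). So let $|\xi|\le\sigma^{-1/3}$. Put $M:=2J+4$ and
$P(\xi):=\sum_{n=2}^M\kappa_n(i\xi)^n/n!$. Applying \eqref{Gamma} $M$ times to $\E[\cS\e^{i\xi\cS/\sigma}]$ gives
\[
\phi'(\xi)=P'(\xi)\phi(\xi)+R(\xi),\qquad
|R(\xi)|\le|\xi|^M\sigma^{-M-1}\|\Gamma_{M+1}\|_1\le C|\xi|^M\sigma^{M-1}.
\]
By (i), $P(\zeta)=-\zeta^2/2+O(1)$ for $|\zeta|\le\sigma^{-1/3}$. Therefore
\[
|\phi(\xi)-\e^{P(\xi)}|=\Big|\int_0^\xi\e^{P(\xi)-P(\zeta)}R(\zeta)\,\d\zeta\Big|
\le C\sigma^{M-1-(M+1)/3}\le C\sigma^{J+1}.
\]
Let $\vartheta(\tau):=\sum_{j=1}^{M-2}\tau^j\kappa_{j+2}(i\xi)^{j+2}/(j+2)!$.
Since $\sigma(1+|\xi|)^3\le8$, we have $|\vartheta^{(k)}(\tau)|\le C\sigma^k(1+|\xi|)^{3k}$ for
$\tau\in[0,1]$ and $k\ge0$. Taylor's formula for $\e^{\vartheta(\tau)}$ then yields
\[
|\e^{P(\xi)}-\hat q_J(\xi)|\le C\sigma^{J+1}(1+|\xi|)^{3J+3}\e^{-\xi^2/2}\le C\sigma^{J+1}.
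\]
This proves \eqref{sup}.

On a bounded subset of the Schwartz space, every seminorm of $\psi$ is at most $C\|\psi\|_\infty^{1/4}$.
Indeed, $|\xi^a\psi^{(b)}|\le|\psi^{(b)}|^{1/2}|\xi^{2a}\psi^{(b)}|^{1/2}$, and
$\|\psi^{(b)}\|_\infty\le C\|\psi\|_\infty^{1/2}\|\psi^{(2b)}\|_\infty^{1/2}$ by the Landau--Kolmogorov inequality.
So, by \eqref{sup}, every seminorm of $\phi-\hat q_{4J+3}$ is $O(\sigma^{J+1})$.
The same is true of $\hat q_{4J+3}-\hat q_J$, by (i). Fourier inversion gives (ii).

Finally, (ii) with $J=1$, $a=2$ and $b=0$ gives
\[
\TV(F,Z)=\frac12\int|f_{N,t}-\varphi|=\frac{|\kappa_3|}{12}\int|\varphi'''|+O(\sigma^2).
\]
The function $\varphi''$ has its extrema at $0$ and $\pm\sqrt3$, so
$\int|\varphi'''|=2\varphi(0)+8\varphi(\sqrt3)=2(1+4\e^{-3/2})/\sqrt{2\pi}$.
Part (iii) follows from (i) and the bound $\sigma\le C/\ell$.
\end{proof}

\section{Proof of Theorem \ref{th:range}}\label{sec:range}

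By passing to subsequences we may assume that $a_N\to a\in[-\infty,\infty]$, and that either $t$ is
bounded or $t\to\infty$. If $t$ is bounded, then $a=+\infty$ and Theorem \ref{th:Edge} applies.
So let $t\to\infty$. We may further assume that one of the following holds:
\[
\text{(A)}\quad\log N/t\to\infty,\qquad\qquad\text{(B)}\quad\log N=O(t).
\]
In case (A) we have $a=+\infty$. Define
\[
\gamma:=\Phi(a/\sqrt2),\quad\Lambda:=\sqrt{N\e^{t/4}},\quad\Pi:=t+\log N,\quad
K:=\Lambda\e^{-\Pi^{1/4}},\quad K':=\Lambda\e^{\Pi^{1/4}},\quad A:=8\log t .
\]
The idea is to truncate $V$ at the level $K$. Put
\[
v^K:=g\,(V\wedge K),\qquad\Gamma^K:=\langle D\cS,v^K\rangle_\HH .
\]

\begin{proposition}\label{pr:trunc}
We have $\Gamma^K/\sigma^2\to\gamma$ and $\delta(v-v^K)/\sigma\to0$, both in $L^1(\Omega)$.
\end{proposition}

The proposition is the combination of the next three lemmas. We begin with two bounds.
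For $s\in[t-1,t]$ we have $1/s-r_0\le2/t^2\le2L^2$. So \eqref{omega}, \eqref{sigma} and
Lemma \ref{lem:basic} give
\begin{equation}\label{low}
\sigma^2\ge\frac{c\,m(t)}N\ge\frac{c\Lambda^2}{N^2},\qquad\eps\le\frac{C\Pi^2}N .
\end{equation}
Introduce the probability measures
\[
\nu(\d s):=\sigma^{-2}m(s)\,\omega(1/s)\,\frac{\d s}s\quad\text{on $(0,t)$},\qquad
\d\widehat\P_s:=\frac{U(s,0)^2}{m(s)}\,\d\P .
\]

\begin{lemma}\label{lem:mean}
In case {\rm(B)}, $\nu(0,t-A)\to0$. In both cases,
\begin{equation}\label{KK}
\int\widehat\P_s\{U(s,0)\le K\}\,\nu(\d s)\to\gamma,\qquad
\int\widehat\P_s\{U(s,0)\le K'\}\,\nu(\d s)\to\gamma,
\end{equation}
and $\E\Gamma^K/\sigma^2\to\gamma$.
\end{lemma}

\begin{proof}
In case (A), eventually $K\ge N^{1/4}$. By \eqref{m},
$\widehat\P_s\{U(s,0)>K\}\le C\e^{Ct}/K\to0$ uniformly for $s\le t$. This gives \eqref{KK}.

In case (B), \eqref{omega} and \eqref{low} give
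\[
\nu(0,1)\le\frac{m(1)\eps}{\sigma^2}\le C\Pi^2\e^{-t/4}\to0,\qquad
\nu(1,t-A)\le Ct\int_1^{t-A}\e^{-(t-s)/4}\,\d s\le\frac Ct .
\]
Uniformly for $s\in[t-A,t]$,
\[
\frac{\log K-\frac{11}{24}s}{\sqrt{s/2}}=\frac{\frac12a_N\sqrt t+O(t^{1/4})}{\sqrt{s/2}}\longrightarrow\frac a{\sqrt2},
\]
and likewise for $K'$. So \eqref{KK} follows from Lemma \ref{lem:tilt}.

Finally, $D_z\cS=g(z)Y(z)V(z)$, where $Y(z)$ has mean one and is independent of $V(z)$. Hence
\begin{equation}\label{EG}
\E\Gamma^K=\int g^2\,\E[V(V\wedge K)]\,\d\mu
=\sigma^2\int\widehat\E_s\Big[1\wedge\frac K{U(s,0)}\Big]\,\nu(\d s).
\end{equation}
Since $\bm1_{\{x\le K\}}\le1\wedge(K/x)\le\bm1_{\{x\le K'\}}+K/K'$, the last claim follows from \eqref{KK}.
\end{proof}

\begin{lemma}
$\Var(\Gamma^K)/\sigma^4\to0$.
\end{lemma}

\begin{proof}
By the chain rule for Lipschitz functions, $D(V(z)\wedge K)=\chi(z)DV(z)$ with
$0\le\chi(z)\le\bm1_{\{V(z)\le K\}}$. Thus
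\[
D_{z'}\Gamma^K=\int g(z)\Big[(V(z)\wedge K)\,D^2_{z,z'}\cS
+\chi(z)V(z)\,g(z)Y(z)D_{z'}V(z)\Big]\mu(\d z).
\]
By \eqref{DV} and \eqref{DS}, $g(z)Y(z)D_{z'}V(z)=\bm1_{\{r<r'\}}D^2_{z,z'}\cS$, and all factors are nonnegative. So
\[
0\le D_{z'}\Gamma^K\le2K\int g(z)\,D^2_{z,z'}\cS\,\mu(\d z).
\]
For $k=2$, the three independent factors in \eqref{DS} live on time intervals whose lengths add up to $t$.
By \eqref{m} and \eqref{Y}, $\|D^2_{z,z'}\cS\|_2\le Ct^{3/4}\e^{t/8}h(z,z')$. Then \eqref{contract} gives
$\|D_{z'}\Gamma^K\|_2\le CKt^{3/4}\e^{t/8}\eps\,g(z')$.
By the Poincar\'e inequality, the bound $\|g\|_\HH^2\le\eps$ and \eqref{low},
\[
\frac{\Var(\Gamma^K)}{\sigma^4}\le\frac{CK^2t^{3/2}\e^{t/4}\eps^3}{\sigma^4}
\le C\Pi^8\frac{K^2}{\Lambda^2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}
$\|\delta(v-v^K)\|_1/\sigma\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal R:=\int g^2V^2\bm1_{\{V>K\}}\,\d\mu$. The BDG inequality gives
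$\|\delta(v-v^K)\|_1\le C\,\E\sqrt{\mathcal R}$. Since $\E\mathcal R\le\sigma^2$, it suffices to show that
$\mathcal R/\sigma^2\to0$ in probability. In case (A), $\E\mathcal R/\sigma^2\to0$ by \eqref{KK}.

Consider case (B), and let $I:=[-1,L+1]$. By Lemma \ref{lem:mean}, the parts of $\mathcal R$ where $1/r<t-A$, or
where $K<V\le K'$, have expectation $o(\sigma^2)$. If $t-A\le1/r\le t$, then
\[
\int_{\R\setminus I}g(r,w)^2\,\d w\le\frac1L\,\P\{\sqrt{r-r_0}\,|Z|>1\}\le\frac{r-r_0}L\le\frac{2A}{Lt^2}.
\]
So the part where $1/r\ge t-A$ and $w\notin I$ has expectation $O(A^2t^{-2}m(t)/N)=o(\sigma^2)$.
The rest of $\mathcal R$ is at most
\[
\mathcal R':=\frac1{L^2K'}\int_{t-A}^t\frac{\d s}s\int_IV(1/s,w)^3\,\d w .
\]

Put $s_1:=t-A-1$ and $\overline V(w):=\int\e^{-|w-w'|}V(1/s_1,w')\,\d w'$. For $s\in[t-A,t]$ and large $t$, the number
$b:=1/s_1-1/s$ lies in $[t^{-2},1]$, so that $\bm p_b(x)\le Ct\e^{-|x|}$.
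Apply the conditional Minkowski inequality to the second identity in \eqref{DV}, with $r'=1/s_1$.
The factors $W$ there are independent of $\mathcal F_{s_1}$, and their third moments are at most
$C\e^{C(A+1)}\le t^C$. We obtain
\[
\E\big[V(1/s,w)^3\mid\mathcal F_{s_1}\big]\le t^C\,\overline V(w)^3 .
\]
Let $\mathcal J:=\int_I\overline V^2\,\d w$. Then $\E\mathcal J\le4|I|m(t)\le t^C\Lambda^2$.
Since $\log\overline V$ is $1$-Lipschitz and $|I|\ge2$, we have $\sup_I\overline V^2\le C\mathcal J$, whence
$\int_I\overline V^3\,\d w\le C\mathcal J^{3/2}$. By \eqref{low},
\[
\E\big[\mathcal R'/\sigma^2\mid\mathcal F_{s_1}\big]\le t^C\,\frac\Lambda{K'}\Big(\frac{\mathcal J}{\Lambda^2}\Big)^{3/2}.
\]
As $\Lambda/K'\le\e^{-t^{1/4}}$, the right side tends to zero in probability. By the conditional Markov
inequality, so does $\mathcal R'/\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
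Suppose that $\gamma>0$. For a continuous $\psi_0:\R\to[0,1]$, the Stein equation
$\gamma\psi'(x)-x\psi(x)=\psi_0(x)-\E\psi_0(\sqrt\gamma Z)$ has a solution with
$\|\psi\|_\infty+\|\psi'\|_\infty\le C_\gamma$; see \cite[Chapter 3]{NP}. By duality,
$\E[\psi(F)\delta(v^K)]/\sigma=\E[\psi'(F)\Gamma^K]/\sigma^2$. Therefore
\[
\TV(F,\sqrt\gamma Z)\le C_\gamma\Big(\big\|\gamma-\Gamma^K/\sigma^2\big\|_1+\|\delta(v-v^K)\|_1/\sigma\Big),
\]
which tends to zero by Proposition \ref{pr:trunc}.

Suppose that $\gamma=0$. By \eqref{EG}, $\|\delta(v^K)\|_2^2\le\E\Gamma^K=o(\sigma^2)$, so $F\to0$ in $L^1(\Omega)$.

Thus the limit is standard normal exactly when $\gamma=1$, that is, when $a=+\infty$.
\end{proof}

\section{Asymptotic behavior of the covariance}\label{sec:cov}

The first term of the following expansion was found in \cite[Proposition 4.1]{CKNP}.
Put $\Theta(t):=\int_0^t\theta(s)s^{-1}\,\d s$, and let $0\log0:=0$.

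\begin{proposition}\label{pr:cov}
There is an absolute constant $c_0\in\R$ such that, uniformly for $0\le t\le t'\le T$ and $N\ge1$,
\[
N\Cov(\cS_{N,t},\cS_{N,t'})=2t\log N+\rho(t,t')+O(N^{-1/2}),
\]
where $\rho(t,t'):=t\,(c_0+\Theta(t))+(t'-2t)\log t'-(t'-t)\log(t'-t)$.
\end{proposition}

\begin{proof}
Since $\rho(0,t')=0$, we may assume that $t>0$. Let $r_0':=1/t'$, $L':=N/t'$ and $b(r):=2r-r_0-r_0'$.
The It\^o--Walsh isometry, the semigroup property and the identity
\[
2\int_0^L\!\!\int_0^{L'}\bm p_b(y-y')\,\d y'\,\d y=\Psi_b(L)+\Psi_b(L')-\Psi_b(L-L')
\]
give
\begin{equation}\label{covI}
N\Cov(\cS_{N,t},\cS_{N,t'})=\frac{tt'}{2N}\big[\mathcal I(L)+\mathcal I(L')-\mathcal I(L-L')\big],\qquad
\mathcal I(x):=\int_{r_0}^\infty m(1/r)\Psi_{b(r)}(x)\,\frac{\d r}r .
\end{equation}
We estimate $\mathcal I(x)$ for $x>0$ in three steps.
First, $|\Psi_{b(r)}(x)-\Psi_{2r}(x)|\le\sqrt{2r}-\sqrt{b(r)}\le2r_0/\sqrt r$. So replacing $b(r)$ by $2r$ costs $O(\sqrt{r_0})$.

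Second, the function $\tau\mapsto\E(1-\sqrt{2\tau}|Z|)_+$ is $1+O(\sqrt\tau)$ at zero and $O(\tau^{-1/2})$ at
infinity. Hence there is an absolute constant $c_0$ such that
\[
\int_{r_0}^\infty\Psi_{2r}(x)\,\frac{\d r}r=x\int_{r_0/x^2}^\infty\E\big(1-\sqrt{2\tau}|Z|\big)_+\frac{\d\tau}\tau
=x\big(\log(x^2t)+c_0\big)+O(\sqrt{r_0}).
\]
Third, $\theta(1/r)\le Cr^{-1/2}$ and $0\le x-\Psi_{2r}(x)=\E(x\wedge\sqrt{2r}|Z|)\le C\sqrt x\,r^{1/4}$. Hence
\[
\int_{r_0}^\infty\theta(1/r)\Psi_{2r}(x)\,\frac{\d r}r=x\Theta(t)+O(\sqrt x).
\]
Thus $\mathcal I(x)=x(2\log x+\log t+c_0+\Theta(t))+O(\sqrt{N/t})$ for $0\le x\le L$.
Insert this in \eqref{covI}. The error is $O(N^{-1/2})$, and the main term is
\[
t\big(\log t+c_0+\Theta(t)\big)+t'\log\frac Nt+t\log\frac N{t'}-(t'-t)\log\frac{N(t'-t)}{tt'}
=2t\log N+\rho(t,t').\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:path}}\label{sec:path}

Let $\tau:=T/n$ and $t_j:=j\tau$, and define $\Delta\in\R^n$ by
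\[
\Delta_j:=\frac{X_N(t_j)-X_N(t_{j-1})}{\sqrt{2\tau}}\qquad(1\le j\le n).
\]
The same invertible linear map sends $(\sqrt2B_{t_j})_j$ to a standard normal vector. The next
proposition shows that $\Delta$ behaves like a normal vector with a slightly smaller variance.
All of its estimates are uniform when $T$ ranges over a compact subset of $(0,\infty)$.

\begin{proposition}\label{pr:Delta}
If $N\to\infty$ and $\sqrt n/\log N\to0$, then
\[
\TV\Big(\Delta,\ {\rm N}\big(0,(1-b_N)I_n\big)\Big)\to0,\qquad\text{where }b_N:=\frac{\log n}{\log N}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the covariance matrix $\Sigma$ of $\Delta$.} Extend $\rho$ symmetrically, and let
$\tau\mathcal E_{jk}$ be its rectangular increment over $[t_{j-1},t_j]\times[t_{k-1},t_k]$. By Proposition \ref{pr:cov},
\[
\Sigma_{jk}=\bm1_{\{j=k\}}+\frac{\mathcal E_{jk}+O(nN^{-1/2})}{2\log N}.
\]
For $t<t'$ we have $|\partial_t\partial_{t'}\rho|=|(t'-t)^{-1}-2/t'|\le3/(t'-t)$. Hence
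$|\mathcal E_{jk}|\le C/|j-k|$ for $j\ne k$. On the diagonal, with $t=t_{j-1}$ and $t'=t_j$,
\[
\tau\mathcal E_{jj}=\Big[s\,(c_0+\Theta(s))\Big]_{s=t}^{s=t'}+t\log\frac{t'}t-3\tau\log t'+2\tau\log\tau .
\]
The first two terms are $O(\tau)$, so $\mathcal E_{jj}=-2\log n+O(1+\log(n/j))$.
Both $\sum_{j\ne k}|j-k|^{-2}$ and $\sum_j(1+\log(n/j))^2$ are $O(n)$, and eventually $n\le(\log N)^2$. Therefore
\begin{equation}\label{HS}
\|\Sigma-(1-b_N)I_n\|_{\rm HS}\le C\sqrt n/\log N\to0 .
\end{equation}
Since $b_N\to0$, the spectrum of $\Sigma$ eventually lies in $[\frac12,2]$. By Lemma \ref{lem:Gauss}(i), it remains to prove that
$G:=\Sigma^{-1/2}\Delta$ satisfies $\TV(G,{\rm N}(0,I_n))\to0$.

\emph{Step 2: normal approximation.} We use a subscript to show the dependence of $g$, $h$, $v$ and $\eps$ on $t$.
By Lemma \ref{lem:basic}, $\bar\eps:=\sup_{t\le T}\eps_t\le C\log N/N$. For $t,t'\in(0,T]$, the product rule,
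\eqref{mom}, \eqref{DV} and \eqref{DS} give
\[
\big\|D_{z'}\langle D\cS_{N,t},v_{t'}\rangle_\HH\big\|_2
\le C\int\big[h_t(z,z')g_{t'}(z)+g_t(z)h_{t'}(z,z')\big]\mu(\d z)
\le C\bar\eps\,\big(g_t(z')+g_{t'}(z')\big).
\]
The last step is the argument that proved \eqref{contract}. So $D\langle D\cS_{N,t},v_{t'}\rangle_\HH$
has norm at most $C\bar\eps^{3/2}$ in $L^2(\Omega;\HH)$.

Now $G_i=\sum_jc_{ij}\cS_{N,t_j}$ with $|c_{ij}|\le C\sqrt{nN}$. Thus $G_i=\delta(u_i)$ for the adapted field
$u_i:=\sum_jc_{ij}v_{t_j}$. Lemma \ref{lem:multi} applies with $\alpha\le Cn^3N\bar\eps^{3/2}$, and gives
\[
\TV(G,{\rm N}(0,I_n))\le Cn^6(\log N)^{3/2}N^{-1/2}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:path}]
(i) Fix $N$ and let $t\downarrow0$. By Theorem \ref{th:Edge},
$\sigma_{N,t}^2\sim(t/N)\log(1/t)$ and $F_{N,t}\to Z$ in law. Hence the probability of the set
\[
\big\{x\in C[0,T]:\ |x(t)|\le\sqrt t\,(\log(1/t))^{1/4}\big\}
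\]
tends to $0$ under the law of $X_N$, and to $1$ under the law of $\sqrt2B$. So the two laws are at total variation distance $1$.

(ii) Suppose first that $\lambda<\infty$. Then $\sqrt n/\log N\to0$ and $b_N\sqrt n\to\lambda$, and the claim
follows from Proposition \ref{pr:Delta} and Lemma \ref{lem:Gauss}(ii).

If $\lambda=\infty$, fix $\lambda'\in(0,\infty)$ and choose integers $n'$ with
$\sqrt{n'}\log n'\sim\lambda'\log N$. Eventually $k:=\lfloor n/n'\rfloor\ge1$. The times $t_k,t_{2k},\dots,t_{n'k}$
form an equally spaced grid with horizon in $[T/2,T]$. Discarding coordinates does not increase the distance,
so its lower limit is at least $2\Phi(\lambda'/\sqrt8)-1$. Let $\lambda'\to\infty$.

(iii) Fix $\lambda\in(0,\infty)$, choose $n$ with $\sqrt n\log n\sim\lambda\log N$, and keep only those $\Delta_j$
with $t_{j-1}\ge T_0$. Their number is asymptotic to $(1-T_0/T)n$. By Proposition \ref{pr:Delta} and
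Lemma \ref{lem:Gauss}(ii), the lower limit of the distance on $C[T_0,T]$ is at least
$2\Phi(\lambda\sqrt{(1-T_0/T)/8})-1$. Let $\lambda\to\infty$.
\end{proof}

\appendix
\section{Appendix}

The first lemma describes the values of $U(s,0)$ that carry its second moment. It is the only place
where we use the exact one-point law. The representation in its proof was noted by Gorin and Sodin \cite{GS}, and the
dominance of the one-point term also underlies the moment asymptotics of Das and Tsai \cite{DT}.

\begin{lemma}\label{lem:tilt}
As $s\to\infty$, the law of $(\log U(s,0)-\frac{11}{24}s)/\sqrt{s/2}$ under $\widehat\P_s$ converges weakly to ${\rm N}(0,1)$.
\end{lemma}

\begin{proof}
Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy point process, which is determinantal with a symmetric
kernel $K_{\rm Ai}$. Put $\varkappa:=(s/2)^{1/3}$ and $\mathcal Z:=\e^{s/24}u(s,0)$. The formula of \cite{ACQ},
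in the form of \cite[Theorem 2.1]{BG}, states that
\[
\E\,\e^{-\zeta\mathcal Z}=\E\prod_k\big(1+\zeta\e^{\varkappa\mathfrak a_k}\big)^{-1}\qquad(\zeta\ge0).
\]
Thus $\mathcal Z$ has the law of $\sum_k\xi_k$, where $\xi_k:=\mathfrak e_k\e^{\varkappa\mathfrak a_k}$ and the
$\mathfrak e_k$ are standard exponential variables, independent of each other and of $\mathfrak a$.
We have $\int\e^{bx}K_{\rm Ai}(x,x)\,\d x=\e^{b^3/12}/(2\sqrt\pi\,b^{3/2})$ for $b>0$; see \cite[\S3]{BG}. So for $q>0$,
\[
M(q):=\E\sum_k\xi_k^q=\frac{\Gamma(q+1)\,\e^{q^3s/24}}{q^{3/2}\sqrt{2\pi s}}.
\]
The two-point correlation function is at most $K_{\rm Ai}(x,x)K_{\rm Ai}(y,y)$. Hence
\begin{equation}\label{offdiag}
\E\sum_{k\ne l}\xi_k\xi_l\le M(1)^2=o(M(2)).
\end{equation}

Put $y(x):=(\log x-s/2)/\sqrt{s/2}$. For fixed $\lambda\in\R$ and $b:=\lambda/\sqrt{s/2}$,
\[
\frac1{M(2)}\,\E\sum_k\xi_k^2\,\e^{\lambda y(\xi_k)}=\e^{-bs/2}\,\frac{M(2+b)}{M(2)}\longrightarrow\e^{\lambda^2/2}.
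\]
Let $\psi\in C_b^2(\R)$ and $H(x):=x^2\psi(y(x))$, with $H(0):=0$. Convergence of moment generating functions gives
$\E\sum_kH(\xi_k)/M(2)\to\E\psi(Z)$. For $s\ge2$ we have $|H''|\le C_\psi$, so
$|H(x+x')-H(x)-H(x')|\le C_\psi xx'$ for $x,x'\ge0$. By induction and continuity,
\[
\Big|H\Big(\sum_k\xi_k\Big)-\sum_kH(\xi_k)\Big|\le C_\psi\sum_{k<l}\xi_k\xi_l .
\]
With \eqref{offdiag}, this yields $\E H(\mathcal Z)/M(2)\to\E\psi(Z)$. The case $\psi\equiv1$ gives
$\E\mathcal Z^2\sim M(2)$. So $y(\mathcal Z)$ is asymptotically standard normal under $\widehat\P_s$. Finally,
$\log\mathcal Z=\log U(s,0)+\frac s{24}-\frac12\log(2\pi s)$.
\end{proof}

The next lemma is a localized form of the usual Malliavin--Stein argument, with explicit dependence on the dimension.

\begin{lemma}\label{lem:multi}
For $1\le i\le n$, let $G_i=\delta(u_i)\in\mathbb D^{1,2}$ with $u_i$ adapted and square integrable, and suppose that
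$\E[G_iG_j]=\bm1_{\{i=j\}}$. Suppose also that $\mathsf A_{ij}:=\langle DG_i,u_j\rangle_\HH\in\mathbb D^{1,2}$ and
$\E\|D\mathsf A_{ij}\|_\HH^2\le\alpha^2$ for all $i,j$. Then $\TV(G,{\rm N}(0,I_n))\le Cn^3\alpha$, with $C$ absolute.
\end{lemma}

\begin{proof}
By duality $\E\mathsf A=I_n$, so the Poincar\'e inequality gives $\E\|\mathsf A-I_n\|_{\rm HS}^2\le n^2\alpha^2$.
Also $\E\|u_j\|_\HH^2=1$. Let $\chi\in[0,1]$ be a fixed smooth function of $\|\mathsf A-I_n\|^2_{\rm HS}$ that equals $1$
when $\|\mathsf A-I_n\|_{\rm HS}\le\frac14$ and $0$ when $\|\mathsf A-I_n\|_{\rm HS}\ge\frac12$.
Put $\mathsf M:=\chi\mathsf A^{-1}$. Then
\begin{equation}\label{Mbounds}
\E(1-\chi)\le4n\alpha,\qquad\|\mathsf M_{jk}-\chi\bm1_{\{j=k\}}\|_2\le2n\alpha,\qquad
\E\|D\mathsf M_{jk}\|_\HH^2\le Cn^2\alpha^2 .
\end{equation}

Take $\psi_0\in C_c^\infty(\R^n)$ with $0\le\psi_0\le1$, and let $\bar\psi_0$ be its mean under ${\rm N}(0,I_n)$.
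Put $\psi:=-\int_0^\infty\nabla P_\tau\psi_0\,\d\tau$, where $P_\tau$ is now the Ornstein--Uhlenbeck semigroup on $\R^n$.
Then $\psi$ has bounded derivatives, and
\[
\operatorname{div}\psi(x)-x\cdot\psi(x)=\psi_0(x)-\bar\psi_0,\qquad
|\psi_k|\le\int_0^\infty\frac{\e^{-\tau}\,\d\tau}{\sqrt{1-\e^{-2\tau}}}=\frac\pi2 .
\]
By the chain rule, $\chi\operatorname{div}\psi(G)=\sum_{j,k}\mathsf M_{jk}\langle D\psi_k(G),u_j\rangle_\HH$.
Duality, applied to $\psi_k(G)\mathsf M_{jk}$ and $u_j$, then gives
\[
\E\big[\chi\,(\psi_0(G)-\bar\psi_0)\big]=\sum_{j,k}\E\Big[\psi_k(G)
\Big((\mathsf M_{jk}-\chi\bm1_{\{j=k\}})G_j-\langle D\mathsf M_{jk},u_j\rangle_\HH\Big)\Big].
\]
By \eqref{Mbounds} and the Cauchy--Schwarz inequality, $|\E\psi_0(G)-\bar\psi_0|\le Cn^3\alpha$.
Take the supremum over $\psi_0$.
\end{proof}

\begin{lemma}\label{lem:Gauss}
{\rm(i)} If the symmetric matrices $\Sigma,\Sigma'$ have their spectra in $[\frac12,2]$, then
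$\TV({\rm N}(0,\Sigma),{\rm N}(0,\Sigma'))\le C\|\Sigma-\Sigma'\|_{\rm HS}$, with $C$ absolute.

{\rm(ii)} If $b\ge0$, $b\to0$ and $b\sqrt n\to\lambda<\infty$, then
$\TV({\rm N}(0,(1-b)I_n),{\rm N}(0,I_n))\to2\Phi(\lambda/\sqrt8)-1$.
\end{lemma}

\begin{proof}
The relative entropy in (i) is $\frac12\sum_i(\lambda_i-1-\log\lambda_i)\le C\|\Sigma-\Sigma'\|_{\rm HS}^2$, where the
$\lambda_i\in[\frac14,4]$ are the eigenvalues of $\Sigma'^{-1/2}\Sigma\,\Sigma'^{-1/2}$. Apply Pinsker's inequality.

In (ii), the case $\lambda=0$ follows from (i). If $\lambda>0$, then $n\to\infty$. Under ${\rm N}(0,I_n)$, the
log-likelihood ratio is $\Xi=-\frac n2\log(1-b)-\frac b{2(1-b)}\chi_n^2$, with $\chi^2_n$ a chi-square variable.
It converges in law to ${\rm N}(-\lambda^2/4,\lambda^2/2)$. The distance equals $\E(1-\e^\Xi)_+$, which
therefore tends to $2\Phi(\lambda/\sqrt8)-1$.
\end{proof}

\begin{thebibliography}{99}\small

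\bibitem{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen.
The Green's function of the parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255.

\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel. Probability distribution of the free energy of the continuum
directed random polymer in $1+1$ dimensions. \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{BCW} R. M. Balan, L. Chen and J. Wang. A functional central limit theorem for the KPZ equation with
narrow wedge initial data. arXiv:2610.27219.

\bibitem{BLR} G. Barraquand, P. Le Doussal and A. Rosso. Stochastic growth in time dependent environments. arXiv:1909.11557.

\bibitem{BBM} G. Ben Arous, L. Bogachev and S. Molchanov. Limit theorems for sums of random exponentials.
\emph{Probab. Theory Related Fields} 132 (2005).

\bibitem{BG} A. Borodin and V. Gorin. Moments match between the KPZ equation and the Airy point process.
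\emph{SIGMA} 12 (2016), 102.

\bibitem{BKL} A. Bovier, I. Kurkova and M. L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models.
\emph{Ann. Probab.} 30 (2002).

\bibitem{CD} L. Chen and R. C. Dalang. Moments and growth indices for the nonlinear stochastic heat equation with
rough initial conditions. \emph{Ann. Probab.} 43 (2015).

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu. Spatial ergodicity and central limit theorems for
parabolic Anderson model with delta initial condition. \emph{J. Funct. Anal.} 282 (2022). arXiv:2005.10417.

\bibitem{CM} M. Cranston and S. Molchanov. Quenched to annealed transition in the parabolic Anderson problem.
\emph{Probab. Theory Related Fields} 138 (2007).

\bibitem{DT} S. Das and L.-C. Tsai. Fractional moments of the stochastic heat equation.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem{GS} V. Gorin and S. Sodin. The KPZ equation and moments of random matrices.
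\emph{J. Math. Phys. Anal. Geom.} 14 (2018).

\bibitem{GP} Y. Gu and F. Pu. Spatial decorrelation of KPZ from narrow wedge. arXiv:2506.23065.

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari. A central limit theorem for the stochastic heat equation.
\emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{KhNP} D. Khoshnevisan, D. Nualart and F. Pu. Spatial stationarity, ergodicity and CLT for parabolic Anderson
model with delta initial condition in dimension $d\ge1$. arXiv:2007.01987.

\bibitem{KY} K. Kim and J. Yi. Limit theorems for time-dependent averages of nonlinear stochastic heat equations.
\emph{Bernoulli} 28 (2022), 214--238.

\bibitem{KN} S. Kuzgun and D. Nualart. Convergence of densities of spatial averages of stochastic heat equation. arXiv:2108.09531.

\bibitem{KN2} S. Kuzgun and D. Nualart. Feynman--Kac formula for iterated derivatives of the parabolic Anderson model. arXiv:2005.13676.

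\bibitem{NP09} I. Nourdin and G. Peccati. Stein's method and exact Berry--Esseen asymptotics for functionals of
Gaussian fields. \emph{Ann. Probab.} 37 (2009).

\bibitem{NP10} I. Nourdin and G. Peccati. Cumulants on the Wiener space. \emph{J. Funct. Anal.} 258 (2010).

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus.} Cambridge University Press, 2012.

\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.

\bibitem{TY} C. Tudor and N. Yoshida. High order asymptotic expansion for Wiener functionals. arXiv:1909.09019.

\end{thebibliography}
\end{document}
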